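# Exact Quantum State Preparation with Six Diagonal Evolutions

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that every $n$-qubit state is prepared exactly, without ancillas, by six diagonal Hamiltonian evolutions alternating with layers of Hadamard gates. Constant depth in this architecture previously rested on numerical training. Earlier constant-query theorems are approximate and use additional registers. The phases are found by a randomized classical iteration with a proven running time. For $N=2^n$, six evolutions reach infidelity $\eta$ after $O(\eta^{-1}N\log N)$ preprocessing and are exact after polynomial preprocessing. Eight evolutions are exact after $O(N\log^3N)$ preprocessing. If no amplitude exceeds $2/\sqrt N$, three evolutions with closed-form phases are exact. For every $n\ge2$, two evolutions cannot guarantee fidelity $0.96$. The upper bounds also hold for the discrete Fourier transform in every dimension.

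## I. Introduction

In quantum state preparation (QSP) one is given complex numbers $x_0,\dots,x_{N-1}$ with $\sum_j|x_j|^2=1$ and must produce

$$|x\rangle=\sum_{j=0}^{N-1}x_j|j\rangle \tag{1}$$

on $n=\log_2N$ qubits. This step supplies the input of many algorithms for linear algebra, sampling and simulation [1].

Salami *et al.* [2] proposed circuits of the form

$$e^{-iH_L}F\cdots e^{-iH_2}F\,e^{-iH_1}F|0\rangle, \tag{2}$$

where $F$ applies a Hadamard gate to every qubit and each $H_k$ is diagonal. We call (2) an *$L$-layer circuit*. Each layer costs two calls to an oracle for the entries of $H_k$.

They took $L=3$ and trained the Hamiltonians by gradient descent. From experiments on random data they inferred that $O(1)$ queries and $O(N\log N)$ preprocessing suffice for arbitrary data. Two questions remain open in that argument. It does not show that any fixed $L$ reaches all states. Also, $O(N\log N)$ is the cost of one training step, and the number of steps is not bounded.

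In this work we answer both questions. Six layers reach every state exactly, including sparse and complex states, and the phases can be computed efficiently.

The construction has two parts. First, we find a two-layer state $|w\rangle$ that *dominates* the target, meaning that $|w_j|\ge|x_j|/2$ for every $j$. Second, we write each $|x_j|$ as the modulus of a sum of two phase-shifted copies of $w_j$. One Grover-type step then forms this sum deterministically. The domination factor $1/2$ that we prove is exactly the factor that one step requires.

Throughout, a diagonal evolution counts as one operation, as in [2]. Compiling a generic one still takes exponentially many elementary gates. We do not decide whether three layers suffice for all states.

## II. Literature Review

Exact constructions based on multiplexed rotations [3,4] fix one qubit at a time and use $O(n)$ diagonal layers. Black-box methods [5,6] apply amplitude amplification to the uniform state and need $O(\sqrt N)$ rounds in the worst case. A recent exact, ancilla-free Grover-type scheme [7] also has a worst-case round count that grows with $N$.

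When the oracle may hold preprocessed data, a constant number of queries is known to suffice for approximate preparation. Irani *et al.* [8] showed this with polynomial space. Rosenthal [9] obtained polynomial-size circuits with exponentially small error, using one query, or four if the ancillas must be reset. Gosset, Kothari and Wu [10] showed that two layers give constant overlap with any state. They reach error $\varepsilon$ by a linear combination of $O(\log(1/\varepsilon))$ such states, controlled by ancillas and followed by amplitude amplification.

Clean approximate preparation is now possible with two Boolean queries [1,11]. Nehoran, Slote and Yuen [12] synthesize whole unitaries with three diagonal queries on exponentially many qubits. None of these constructions has the form (2) on the $n$ data qubits. We do not improve their Boolean query counts. Our gains are exactness, the fixed ancilla-free circuit, and near-linear preprocessing.

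In optics, (2) describes phase masks separated by Fourier transforms. López-Pastor, Lundeen and Marquardt [13] realize any unitary of even dimension $N$ with $6N+1$ masks. We show that $k$ prescribed columns need only $O(k)$ masks, whatever $N$ is.

Our quantum step is an ancilla-free form of quantum rejection sampling [14]. It uses the phase-adjusted diffusion of exact amplitude amplification [15]. Amplification with non-Boolean phase oracles was studied by Shyamsundar [16], and Chernikov *et al.* [17] reduced black-box preparation to one oracle call per round.

Our classical step comes from harmonic analysis. De Leeuw, Kahane and Katznelson [18] proved that every square-summable sequence is dominated by the Fourier coefficients of a continuous function. Nazarov [19], adapting Bang's solution of the plank problem, obtained such results by maximizing a convex functional over signs and taking its gradient. We follow his strategy, with phases in place of signs as in Ball's complex plank theorem [20]. We need a function of constant modulus, the factor $1/2$, and a fast algorithm, and we prove all three below. The key estimate is a form of the complex convexity of $L^1$ [21]. The algorithm is a randomized variant of the Gerchberg–Saxton iteration [22].

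## III. Method

Let $F$ be the Walsh–Hadamard transform or the unitary discrete Fourier transform. In both cases every entry of $F$ has modulus $N^{-1/2}$, $F|0\rangle$ is the uniform state, and $F$ can be applied classically in time $O(N\log N)$.

We may use $F^\dagger$ in place of $F$ in (2). In the Hadamard case the two are equal. In the Fourier case $F^\dagger=FP$, where $P|j\rangle=|{-j}\bmod N\rangle$. This permutation commutes with $F$, conjugates diagonal matrices to diagonal matrices, and fixes $|0\rangle$. Every $P$ can therefore be moved to the input and dropped.

We write $\|\cdot\|$ for the Euclidean norm and put $\operatorname{sgn}z=z/|z|$, with $\operatorname{sgn}0=1$. A vector $u$ is *flat* if $|u_k|=N^{-1/2}$ for all $k$. Running times count exact real arithmetic operations, including square roots, comparisons and uniform draws from the unit circle.

### A. The quantum circuit

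For a unit vector $w$, define

$$G_w(\alpha)=\mathbb 1+(e^{i\alpha}-1)|w\rangle\langle w| .$$

The diagonal gate $R_\alpha=G_{|0\rangle}(\alpha)$ changes the phase of $|0\rangle$ only.

**Lemma 1.** *Let $x,y,w$ be unit vectors and let $c>0$. Suppose that for all $j$,*

$$\big||y_j|-c|w_j|\big|\le|x_j|\le|y_j|+c|w_j| . \tag{3}$$

*Then $x=D'\,G_w(\alpha)\,D\,y$ for some angle $\alpha$ and diagonal unitaries $D,D'$. These can be computed in time $O(N)$.*

*Proof.* As $\omega$ runs over the unit circle, $|\omega y_j+cw_j|$ takes every value between the two bounds in (3). The law of cosines therefore gives $D$ with $|(Dy+cw)_j|=|x_j|$ for all $j$.

Put $s=\langle w|Dy\rangle$. Since $Dy$ and $Dy+cw$ are both unit vectors, $\operatorname{Re}s=-c/2$. Hence $|s+c|=|s|\ne0$, and we may define $e^{i\alpha}=(s+c)/s$. Then

$$G_w(\alpha)Dy=Dy+(e^{i\alpha}-1)s\,w=Dy+cw .$$

Finally, $D'$ corrects the phases. ∎

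Now let $u$ be flat, and put $w=Fu$ and $D_u=\operatorname{diag}(\sqrt N u_k)$. Then $w=FD_uF|0\rangle$, so

$$G_w(\alpha)=FD_uF\,R_\alpha\,F^\dagger D_u^\dagger F^\dagger . \tag{4}$$

For $y=w$ and $c=1$, condition (3) reads

$$|x_j|\le2|w_j|\quad\text{for all }j. \tag{5}$$

Whenever (5) holds, Lemma 1 and (4) give the six-layer circuit

$$|x\rangle=D'\,F\,D_u\,F\,R_\alpha\,F^\dagger\,D_u^\dagger\,F^\dagger\,D\,F\,D_u\,F|0\rangle . \tag{6}$$

It remains to find a flat $u$ satisfying (5).

### B. The classical stage

We use the objective

$$I(q)=\frac1{\sqrt N}\sum_k\big|(F^\dagger q)_k\big|,\qquad q\in\mathbb C^N .$$

This is the largest value of $|\langle Fu|q\rangle|$ over flat $u$. In particular, $I(q)\le\|q\|$.

**Lemma 2.** *Fix all coordinates of $q$ except $q_j$. Then $I(q)^2-\tfrac12|q_j|^2$ is a subharmonic function of $q_j\in\mathbb C$.*

*Proof.* Write $\zeta=q_j$. Because all entries of $F$ have modulus $N^{-1/2}$,

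$$I=\frac1N\sum_k|h_k+\chi_k\zeta|,$$

where $h_k$ and $\chi_k$ do not depend on $\zeta$, and $|\chi_k|=1$.

For $\delta>0$, set $g_k=(|h_k+\chi_k\zeta|^2+\delta^2)^{1/2}$ and $I_\delta=N^{-1}\sum_kg_k$. The planar Laplacian of $g_k$ is $\Delta g_k=1/g_k+\delta^2/g_k^3$. By Jensen's inequality,

$$\Delta I_\delta\ge\frac1N\sum_k\frac1{g_k}\ge\frac1{I_\delta}.$$

Therefore

$$\Delta(I_\delta^2)=2I_\delta\,\Delta I_\delta+2|\nabla I_\delta|^2\ge2=\Delta\big(\tfrac12|\zeta|^2\big).$$

So $I_\delta^2-\frac12|\zeta|^2$ is subharmonic. As $\delta\to0$ it converges locally uniformly to $I^2-\frac12|\zeta|^2$, which is therefore subharmonic too. ∎

Fix a nonzero vector $b$ with entries $b_j\ge0$, and consider the torus

$$T_b=\{q:\ |q_j|=b_j\text{ for all }j\}.$$

To each $q\in T_b$ we associate

$$\gamma=I(q)>0,\qquad u_k=\frac{\operatorname{sgn}(F^\dagger q)_k}{\sqrt N},\qquad w=Fu,$$

and the *deficit*

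$$d=\Big(\sum_j\big(b_j-2\gamma|w_j|\big)_+^2\Big)^{1/2}, \tag{7}$$

where $(t)_+=\max(t,0)$. The vector $u$ is flat, and

$$\gamma=\langle w|q\rangle\le\sum_jb_j|w_j| . \tag{8}$$

One step of the iteration replaces $q$ by a random $q'\in T_b$, as follows.

1. Compute $\gamma$ and $w$, and set $m_j=\min(b_j,2\gamma|w_j|)\operatorname{sgn}w_j$.
2. If $|m_j|=b_j$, set $q_j'=m_j$.
3. Otherwise draw $\omega_j$ independently and uniformly from the unit circle, and set

$$q_j'=b_j\,\frac{b_j\omega_j+m_j}{b_j+\overline{m_j}\,\omega_j}. \tag{9}$$

A step costs two transforms and $O(N)$ further operations. Coordinates without a deficit receive the ordinary Gerchberg–Saxton update, and the others are resampled.

**Lemma 3.** *Each step satisfies*

$$\mathbb E\,I(q')^2\ge I(q)^2+\tfrac12d^2 . \tag{10}$$

*From any starting point, the iteration reaches $d\le\varepsilon$ within an expected $2\|b\|^2/\varepsilon^2$ steps.*

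*Proof.* As a function of $\omega_j$, the right side of (9) is holomorphic near the closed unit disc. It sends $0$ to $m_j$ and maps the unit circle onto the circle of radius $b_j$. Hence $\mathbb E\,S(q_j')\ge S(m_j)$ for every subharmonic $S$. Applying this and Lemma 2 to one coordinate at a time gives

$$\mathbb E\,I(q')^2\ge I(m)^2+\frac12\sum_j\big(b_j^2-|m_j|^2\big).$$

Since $u$ is flat, $I(m)\ge\langle w|m\rangle=\sum_j|w_j||m_j|$. Also $I(m)^2\ge2\gamma I(m)-\gamma^2$. With $p_j=2\gamma|w_j|$, we obtain

$$\mathbb E\,I(q')^2\ge-\gamma^2+\sum_j\Big[p_j|m_j|+\tfrac12\big(b_j^2-|m_j|^2\big)\Big].$$

If $p_j\ge b_j$, the bracket equals $p_jb_j$. If $p_j<b_j$, it equals

$$\tfrac12(b_j^2+p_j^2)=p_jb_j+\tfrac12(b_j-p_j)^2 .$$

By (8), $\sum_jp_jb_j\ge2\gamma^2$. This proves (10).

Let $K$ be the number of steps taken before $d\le\varepsilon$ first holds. Each of these steps raises the conditional expectation of $I^2$ by at least $\varepsilon^2/2$, while $0\le I^2\le\|b\|^2$. Thus $\frac12\varepsilon^2\,\mathbb E\min(K,M)\le\|b\|^2$ for every integer $M$. Let $M\to\infty$. ∎

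## IV. Results

In this section $x$ is the target unit vector and $a_j=|x_j|$.

### A. Six layers reach every state

**Theorem 1.** *For every unit vector $x\in\mathbb C^N$ there is a flat $u$ with $|(Fu)_j|\ge|x_j|/2$ for all $j$. Consequently, the six-layer circuit (6) prepares $|x\rangle$ exactly.*

*Proof.* Let $q$ maximize $I$ on the compact set $T_a$. No step can increase $I$, so (10) forces $d=0$. Thus $a_j\le2\gamma|w_j|$ for all $j$. Since $\gamma\le\|a\|=1$, condition (5) holds. ∎

The maximum of $I$ on $T_a$ is the best overlap that a two-layer circuit can have with $|x\rangle$. The proof shows that an optimal two-layer approximation automatically dominates the target in every coordinate.

### B. Three layers and two layers

**Theorem 2.**

*(a) If $|x_j|\le2/\sqrt N$ for all $j$, then a three-layer circuit, computable in time $O(N)$, prepares $|x\rangle$ exactly.*

*(b) Let $F$ be the Hadamard transform and $n\ge2$. Every two-layer circuit has fidelity below $0.96$ with $(|0\rangle+|1\rangle+|2\rangle)/\sqrt3$.*

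*Proof.* (a) Apply Lemma 1 with $y=w=F|0\rangle$ and $c=1$. Since $G_w(\alpha)=FR_\alpha F^\dagger$, we get

$$|x\rangle=D'\,F\,R_\alpha\,F^\dagger\,D\,F|0\rangle .$$

Explicitly, put $\theta_j=2\arccos(\sqrt N a_j/2)$ and $s=N^{-1}\sum_je^{i\theta_j}$. Then

$$D_{jj}=e^{i\theta_j},\qquad e^{i\alpha}=\frac{s+1}{s},\qquad D'_{jj}=e^{-i\theta_j/2}\operatorname{sgn}x_j . \tag{11}$$

(b) A two-layer state has the form $DFu$ with $u$ flat. Its overlap with $|x\rangle$ is at most $I(q)$, where $q=D^\dagger x$.

Here $q=(z_0,z_1,z_2,0,\dots)/\sqrt3$ with $|z_i|=1$. So $I(q)=\mathbb E|f|$, where

$$f=\frac{z_0+\epsilon_1z_1+\epsilon_2z_2}{\sqrt3}$$

and $\epsilon_1,\epsilon_2$ are independent uniform signs. We have $\mathbb E|f|^2=1$ and $|f|\le\sqrt3$. Moreover,

$$\mathbb E\big(|f|^2-1\big)^2=\frac49\sum_{i<l}\big(\operatorname{Re}z_i\bar z_l\big)^2=\frac{3+|z_0^2+z_1^2+z_2^2|^2}{9}\ge\frac13 .$$

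It follows that

$$2-2I(q)=\mathbb E\big(|f|-1\big)^2\ge\frac1{3(1+\sqrt3)^2}>0.044 .$$

Hence $I(q)^2<0.978^2<0.96$. ∎

One layer produces only flat states. For $n\ge2$, the least number of layers that reaches all states therefore lies between three and six.

Part (a) replaces training by a formula for three of the four benchmark families in [2]:

- The linear profile has $N\max_ja_j^2=6(N-1)/(2N-1)<3$.
- The sine profile has $N\max_ja_j^2\le2$.
- For independent samples $X_j$ uniform on $[0,1]$, Hoeffding's inequality gives $\sum_jX_j^2\ge N/4$ with probability at least $1-e^{-N/72}$. On that event $N\max_ja_j^2\le4$.

The fourth family, Gaussian data, is covered by Theorem 1.

### C. Cost of the classical stage

The algorithms below use randomness only in preprocessing. Their output always meets the stated accuracy, and only their running time is random.

**Theorem 3.** *Given any unit vector $x\in\mathbb C^N$, one can compute:*

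*(a) for $0<\eta\le1$, a six-layer circuit of infidelity at most $\eta$, in expected time $O(\eta^{-1}N\log N)$;*

*(b) an exact six-layer circuit, in expected time $O(N^4\log N)$;*

*(c) an exact eight-layer circuit, in expected time $O(N\log^3N)$.*

*Proof of (a).* Run the iteration on $T_a$ until $d\le\sqrt\eta/5$. By Lemma 3 this takes at most $50/\eta$ steps in expectation.

We construct a unit vector $a'$ with $0\le a_j'\le2|w_j|$ and $\|a'-a\|\le5d$. Circuit (6) then prepares the state with amplitudes $a_j'\operatorname{sgn}x_j$, whose infidelity is at most $25d^2\le\eta$.

Let $a_j^-=\min(a_j,2\gamma|w_j|)$, so that $\|a-a^-\|=d\le1/5$.

If $\gamma\le3/4$, then $\|a^-\|\ge1-d\ge\gamma$. So $a'=a^-/\|a^-\|$ satisfies $a_j'\le2|w_j|$ and $\|a'-a\|\le2d$.

If $\gamma>3/4$, take

$$a_j'=(1-\tau)a_j^-+2\tau|w_j| .$$

This vector has norm at most $1$ at $\tau=0$ and norm $2$ at $\tau=1$. Solving a quadratic equation gives $\tau\in[0,1]$ with $\|a'\|=1$. By (8),

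$$1\ge\langle a|a'\rangle\ge(1-\tau)(1-d)+2\tau\gamma\ge1-d+\tau/2 ,$$

so $\tau\le2d$. Since $0\le a_j^-\le2|w_j|$, we have $a_j'\le2|w_j|$ and $\|a'-a\|\le d+2\tau\le5d$. ∎

*Proof of (b).* Put $\sigma=1/(48N^{3/2})$ and $b_j=a_j+\sigma$. Then $\gamma\le\|b\|\le1+\sigma\sqrt N$ on $T_b$. Run the iteration on $T_b$ until $d\le\sigma/2$, which takes $O(N^3)$ steps in expectation. At that point

$$2\gamma|w_j|\ge a_j+\sigma/2\quad\text{for all }j .$$

If $\gamma\le1$, or if $a_j\le1/(2\sqrt N)$, the right side is at least $\gamma a_j$. This gives $2|w_j|\ge a_j$.

In the remaining case, $\gamma>1$ and $a_j>1/(2\sqrt N)$. By (8),

$$\|w-q\|^2=1+\|b\|^2-2\gamma<\|b\|^2-1\le3\sigma\sqrt N=\frac1{16N}.$$

Hence $|w_j|\ge a_j-1/(4\sqrt N)>a_j/2$. So (5) holds for every $j$. ∎

*Proof of (c).* We stop the iteration early and repair the remaining deficit in the input $y$ of Lemma 1.

Put $\varepsilon=1/(12\ln 8N)$, and run the iteration on $T_a$ until $d\le\varepsilon$. This takes $O(\log^2N)$ steps in expectation. Since $\gamma\le1$,

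$$\sum_j\big(a_j-2|w_j|\big)_+^2\le\varepsilon^2 .$$

*Normalization.* For $t\ge1$, define $\rho_j(t)\ge0$ and $\Phi(t)$ by

$$\rho_j(t)^2=ta_j\big(ta_j-2|w_j|\big)_+,\qquad \Phi(t)=1+\sum_j\rho_j(t)^2-t^2 .$$

Clearly $\Phi(1)\ge0$. We also have

$$\big(ta_j-2|w_j|\big)_+\le(t-1)a_j+\big(a_j-2|w_j|\big)_+ .$$

The Cauchy–Schwarz inequality then gives $\sum_j\rho_j(t)^2\le t(t-1+\varepsilon)$, and so $\Phi(t)\le1-t(1-\varepsilon)$.

Thus $\Phi$ has a zero $t$ in $[1,(1-\varepsilon)^{-1}]$. Since $\Phi$ is piecewise quadratic, such a zero can be found in time $O(N\log N)$ by sorting the breakpoints. Fix this $t$ and write $\rho_j=\rho_j(t)$. As $\varepsilon\le1/5$,

$$\sum_j\rho_j^2=t^2-1\le3\varepsilon .$$

*The repaired state.* Draw independent uniform signs $\epsilon_j$, and set

$$r_j=i\epsilon_j\rho_j\operatorname{sgn}w_j,\qquad y=\frac{w+r}{t}.$$

Then $|w_j+r_j|^2=|w_j|^2+\rho_j^2$. So $y$ is a unit vector, and

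$$t|y_j|=\max\big(|w_j|,\ ta_j-|w_j|\big).$$

Whichever term attains the maximum,

$$0\le t|y_j|-|w_j|\le ta_j\le t|y_j|+|w_j| .$$

This is condition (3) with $c=1/t$.

*Preparing the repaired state.* Each $(F^\dagger r)_k$ is a sum of independent random signs times coefficients whose squared moduli add up to at most $3\varepsilon/N$. Hoeffding's inequality, applied to the real and imaginary parts, gives

$$\Pr\Big[\,|(F^\dagger r)_k|>N^{-1/2}\Big]\le4e^{-1/(12\varepsilon)}=\frac1{2N}.$$

With probability at least $1/2$, therefore, $|(F^\dagger r)_k|\le N^{-1/2}$ for all $k$. We test this with one transform and redraw the signs until it holds.

The unit vector $v=F^\dagger y=(u+F^\dagger r)/t$ now has all entries at most $2/\sqrt N$ in modulus. By Theorem 2(a) it has an exact three-layer circuit. Lemma 1 and (4) give

$$|x\rangle=D'\,F\,D_u\,F\,R_\alpha\,F^\dagger\,D_u^\dagger\,F^\dagger\,D\,F|v\rangle ,$$

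which adds five layers. ∎

Table I collects these bounds. The gate $R_\alpha$ is a single multiply controlled phase and needs no oracle, since its one angle is compiled into the circuit. Every other layer can be implemented with two oracle calls and a work register, as in [2].

**Table I.** Guarantees for circuits of the form (2).

| Targets | Layers | Layers using an oracle | Infidelity | Expected preprocessing |
|---|---|---|---|---|
| All | 6 | 5 | $0$ | $O(N^4\log N)$ |
| All | 6 | 5 | $\le\eta$ | $O(\eta^{-1}N\log N)$ |
| All | 8 | 6 | $0$ | $O(N\log^3N)$ |
| $\max_ja_j\le2/\sqrt N$ | 3 | 2 | $0$ | $O(N)$ |

Rounding every phase angle to $\ell$ fractional bits changes each layer by at most $2^{-\ell}$ in operator norm. The output of an $L$-layer circuit then changes by at most $L2^{-\ell}$. The precision required of the oracle is thus independent of $n$.

### D. Several prescribed columns

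**Corollary 4.** *Let $v^{(0)},\dots,v^{(k-1)}\in\mathbb C^N$ be orthonormal. Some product of $12k+1$ diagonal unitaries, separated by $12k$ copies of $F$, maps $|j\rangle$ to $v^{(j)}$ for all $j<k$. Almost every such family requires at least $k$ diagonal unitaries.*

*Proof.* We use Householder's reduction. Suppose that $V|j\rangle=v^{(j)}$ for $j<l$, and put $y=V|l\rangle$. If $y=v^{(l)}$, take the next twelve layers to be trivial. Otherwise write $v^{(l)}=y+cg$ with $c>0$ and $\|g\|=1$.

The computation in Lemma 1 gives $\alpha$ with $G_g(\alpha)y=v^{(l)}$. The vector $g$ is orthogonal to the earlier $v^{(j)}$, so $G_g(\alpha)$ fixes them.

By Theorem 1, $g=U|0\rangle$ for a six-layer circuit $U$, which we write using $F$ only. Then $G_g(\alpha)=UR_\alpha U^\dagger$ contains twelve transforms. Six of them are $F^\dagger$, so in the Fourier case the permutations $P$ cancel. Multiplying the $k$ factors and merging adjacent diagonal gates gives the stated count.

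For the lower bound, orthonormal $k$-tuples form a manifold of real dimension $2Nk-k^2\ge Nk$. Circuits with $L$ diagonal unitaries depend smoothly on $LN$ real parameters. If $L<k$, they reach a set of measure zero. ∎

## V. Conclusion

A constant number of diagonal evolutions and Hadamard layers prepares every quantum state exactly, with no ancillas and no postselection. Six evolutions suffice in every dimension. A provably convergent iteration finds the phases in $O(N\log N)$ expected time at fixed infidelity, and two more evolutions give an exact circuit in near-linear time. This turns the constant-query proposal of [2] into a worst-case theorem, at the price of three additional layers. For targets with amplitudes at most $2/\sqrt N$, the original three layers are enough and no training is needed.

Two questions remain. The optimal number of layers is $3$, $4$, $5$ or $6$, and we have not determined which. It is also open whether exact six-layer circuits can be found in near-linear time.
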